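\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Maxf}{\mathsf{Max}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimAvg}{\mathsf{LimAvg}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\ok}{$\checkmark$}
\newcommand{\ko}{$\times$}

\title{A Short Proof of the Closure Properties\\ of Quantitative Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted automaton maps words to real numbers: it aggregates the weights along each run and keeps the best result. Chatterjee, Doyen and Henzinger determined which of the standard classes of weighted automata are closed under maximum, minimum, complement and sum. We give a simpler proof of their whole classification.

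We first show that the fifteen non-closure results for sum, discounted-sum and limit-average automata have a common cause: an optimal path stays optimal when one of its loops is deleted or repeated. One pair of one-state automata is a counterexample in all fifteen cases, and it also gives non-$\omega$-regular cut-point languages in a few lines.

We then replace the separate constructions for the maximum, minimum and sum of limsup and liminf automata by one construction, which works for every monotone operation.
\end{abstract}

\section{Introduction}

A boolean language says whether a behavior of a system is acceptable. A quantitative language gives the behavior a real value, such as its peak, average or discounted cost. Quantitative languages are defined by weighted automata~\cite{CDH08}, and they are combined pointwise by the operations $\max(L_1,L_2)$, $\min(L_1,L_2)$, $1-L_1$ and $L_1+L_2$. To build specifications from parts, one needs to know which operations stay within a given class of automata.

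The main result of Chatterjee, Doyen and Henzinger~\cite{CDH10} answers this question for eight value functions. It is stated there as a table and proved in twenty-two theorems.

\begin{thm}[\cite{CDH10}]\label{thm:main}
The closure properties of weighted automata are those of Table~\ref{tab:closure}. All positive entries are effective.
\end{thm}

\begin{table}[t]
\centering\small
\begin{tabular}[t]{|l|c|c|c|c|}
\hline
 & max & min & comp. & sum\\ \hline
$\Maxf$ & \ok & \ok & \ko & \ok\\
$\Last$ & \ok & \ok & \ok & \ok\\
D $\Sum$ & \ko & \ko & \ok & \ok\\
N $\Sum$ & \ok & \ko & \ko & \ok\\ \hline
\multicolumn{5}{c}{(a) Finite words}
\end{tabular}\quad
\begin{tabular}[t]{|l|c|c|c|c|}
\hline
 & max & min & comp. & sum\\ \hline
$\Sup$ & \ok & \ok & \ko & \ok\\
$\LimInf$ & \ok & \ok & \ko & \ok\\
D $\LimSup$ & \ok & \ok & \ko & \ok\\
N $\LimSup$ & \ok & \ok & \ok & \ok\\
D $\LimAvg$ & \ko & \ko & \ko & \ko\\
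N $\LimAvg$ & \ok & \ko & \ko & \ko\\
D $\Disc$ & \ko & \ko & \ok & \ok\\
N $\Disc$ & \ok & \ko & \ko & \ok\\ \hline
\multicolumn{5}{c}{(b) Infinite words}
\end{tabular}
\caption{Closure properties of deterministic (D) and nondeterministic (N) automata. Unmarked rows apply to both. The entry for D $\Sum$ under min is misprinted in the table of~\cite{CDH10}; we follow Theorem~4.2 of that paper.}
\label{tab:closure}
\end{table}

The difficult part of the table is the fifteen negative entries for $\Sum$, $\Disc$ and $\LimAvg$. In~\cite{CDH10} they rest on six separate arguments, four of them for $\LimAvg$. They also use two non-determinizability theorems and two lemmas from~\cite{CDH08}, and the existence of memoryless optimal strategies for discounted payoffs.

In this paper, we derive all fifteen from two applications of one observation, and we use none of these outside results. Deleting a loop from a path and doubling it change the weight in opposite directions. So if neither change improves the path, both preserve its weight. We test automata on words where the target language is at its maximum, so that no improvement is possible. For $\Sum$ and $\Disc$ this gives one and the same proof (Lemma~\ref{lem:exchange}). For $\LimAvg$ it gives a state with two loops of weight zero, from which all seven entries follow (Theorem~\ref{thm:avg}).

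On the positive side, a single construction (Theorem~\ref{thm:monotone}) replaces five constructions for $\LimSup$ and $\LimInf$ and an appeal to determinization. The only result of automata theory that we quote in proving Theorem~\ref{thm:main} is the complementation of B\"uchi automata. As in~\cite{CDH10}, it serves for the one entry that has it as a special case.

The simpler proofs also give a little more. The discounted counterexample works for rational discount factors such as $\frac23$, besides the transcendental ones of~\cite[Theorem~4.11]{CDH10}. In the number of states for the sum of deterministic $\LimSup$- or $\LimInf$-automata, the exponent drops from a product to a sum. We also avoid a step in the proof of~\cite[Theorem~4.22]{CDH10}, which takes every reachable state to have an optimal run over $a^\omega$; the reason given there applies only to deterministic automata. Finally, the same example reproves the theorem of~\cite{CDH10} on non-$\omega$-regular cut-point languages, without the Borel hierarchy.

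\smallskip\noindent{\it Related work.}
Our counterexamples are, up to an affine change of weights, the letter-counting automata of~\cite{CDH08,CDH10}. Words with oscillating letter frequencies are used in~\cite{CDH10,CDE10}. The basic constructions of Section~\ref{sec:definitions}, the running maxima for $\Maxf$ and $\Sup$, the complementation constructions, and the examples for Theorem~\ref{thm:comp-boolean} are those of~\cite{CDH10}. We include them to make the proof complete.

The closest later work is by Boker and Henzinger~\cite{BH14}. They show that discounted-sum automata are determinizable and closed under the four operations when the inverse of the discount factor is an integer. They also prove non-closure under min (max in their convention) with a rational factor, by a pumping argument on \emph{recoverable gaps}~\cite[Theorem~6.1]{BH14}. The suffix values below correspond to their gaps, but we need them only for the input word. About the unknown automaton we use only that an optimal run repeats a state. The arithmetic in Lemma~\ref{lem:zero} is not new: it is a greedy expansion in a non-integer base~\cite{Ren57}, of the kind used in~\cite{CDH08,BH14,BHO15}. Real discount factors are studied further in~\cite{Bok24}, and we claim no priority for the range of factors covered here.

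Lemma~\ref{lem:exchange} is a weighted form of the fooling-set method~\cite{Bir92,GS96}. Runs that attain the top value of an automaton have been used before for max-plus series~\cite{LM06} and for deciding whether an automaton is constant~\cite{BHMS25}. The registers in Theorem~\ref{thm:monotone} are a variant of the latest appearance record~\cite{GH82}.

\section{Quantitative Languages}\label{sec:definitions}

A \emph{quantitative language} is a real-valued function on $\Sigma^+$ or on $\Sigma^\omega$, for a finite alphabet $\Sigma$.

\paragraph{Weighted automata.}
A \emph{weighted automaton} $A$ has a finite set $Q$ of states, an initial state, and a set of transitions in $Q\times\Sigma\times Q$, each with a rational weight. It is \emph{total}: every state has at least one outgoing transition on each letter. It is \emph{deterministic} if there is always exactly one. Nondeterministic automata include the deterministic ones. We assume that all states are reachable.

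A \emph{path} is a sequence of consecutive transitions. A \emph{run} is a path from the initial state. A \emph{loop} is a nonempty finite path, not necessarily simple, that ends where it starts. The \emph{weight} of a finite path is the sum of the weights of its transitions.

A \emph{value function} $\Val$ maps the weight sequence $v=v_0v_1\dots$ of a run to the \emph{value} of the run, and $L_A(w)$ is the supremum of the values of the runs over $w$. On finite sequences, $\Maxf$, $\Last$ and $\Sum$ return the largest term, the last term and the sum. On infinite sequences, $\Sup$, $\LimSup$ and $\LimInf$ have their usual meaning, and
\[
\LimAvg(v)=\liminf_{t\to\infty}\frac1t\sum_{i<t}v_i,
\qquad
\Disc_\lambda(v)=\sum_{i\ge0}\lambda^iv_i\quad(0<\lambda<1).
\]

\paragraph{Notation.}
A \emph{lasso word} has the form $uv^\omega$ with $u,v$ finite and $v$ nonempty. For automata $A_1,A_2$, we write $L_i$ for the language of $A_i$, $V_i$ for its set of weights, and $n_i$, $m_i$, $k_i$ for its numbers of states, transitions and distinct weights. Thus $k_i\le m_i$. For a single automaton we drop the index.

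\paragraph{Composition.}
Operations on languages are pointwise, and the \emph{complement} of $L$ is $1-L$. We use four basic constructions.
\begin{itemize}
\item \emph{Shift.} To define $c+L_A$ for $c\in\rat$, add $c$ to every weight. For $\Sum$ and $\Disc$, start instead in a fresh copy of the initial state, and add $c$ only to the transitions leaving it. Determinism is preserved.
\item \emph{Negation.} Let $-A$ be $A$ with all weights negated. If $A$ is a deterministic $\Last$-, $\Sum$- or $\Disc$-automaton, then $L_{-A}=-L_A$. For a deterministic $\LimAvg$-automaton this holds on lasso words, whose runs are ultimately periodic.
\item \emph{Choice.} The maximum of the languages of finitely many automata is defined by their disjoint union, with a fresh initial state that has the outgoing transitions of all their initial states.
\item \emph{Product.} Run $A_1$ and $A_2$ in parallel and combine their weights by $\max$, $\min$ or $+$. This defines the same combination of $L_1$ and $L_2$ whenever the operation commutes with $\Val$. That is the case for $\max$ with $\Maxf$, $\Last$, $\Sup$, $\LimSup$; for $\min$ with $\Last$, $\LimInf$; and for $+$ with $\Last$, $\Sum$, $\Disc_\lambda$. Determinism is preserved.
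\end{itemize}

\noindent{\it Example.}
Let $\Sigma=\{a,b\}$, and identify $a$ with $+1$ and $b$ with $-1$. The languages
\[
D(w)=\Val(w)\qquad\text{and}\qquad D'(w)=\Val(-w)
\]
are defined by one-state deterministic automata. For $\Sum$ and $\Disc_\lambda$ we have $D'=-D$. For $\LimAvg$, let $d_t$ be the average of the first $t$ letters of $w$. Then
\begin{equation}\label{eq:osc}
D(w)+D'(w)=\liminf d_t-\limsup d_t .
\end{equation}
We call $w$ \emph{divergent} if $d_t$ has no limit. Lasso words are not divergent, so $D'=-D$ on them.

\section{Expressiveness Results}

We first show that $-\abs{D}$ cannot be defined with $\Sum$, $\Disc$ or $\LimAvg$. We then show that the other five value functions can express every monotone combination. The last subsection, on cut-points, is not needed for Theorem~\ref{thm:main}.

\subsection{Sum and discounted sum}

We treat the two together, reading $\Sum$ as discounting by $\lambda=1$. The \emph{suffix values} of a word $w=w_0w_1\dots$ are the numbers $t_i=D(w_iw_{i+1}\dots)$ for $0\le i<\abs{w}$.

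\begin{lem}\label{lem:exchange}
If $D(w)=0$ and the suffix values $t_0,\dots,t_n$ of $w$ are pairwise distinct, then no automaton with $n$ states defines $-\abs{D}$. In the discounted case, the automaton may use any discount factor.
\end{lem}

\begin{proof}
For a sequence $v$, let $v^{i,j}=v_0\dots v_{i-1}\,v_jv_{j+1}\dots$. If $T_i$ denotes the $\mu$-discounted sum of $v_iv_{i+1}\dots$, then the $\mu$-discounted sum of $v^{i,j}$ is
\begin{equation}\label{eq:splice}
T_0+\mu^i(T_j-T_i).
\end{equation}
Suppose that an automaton with $n$ states and discount factor $\mu$ defines $-\abs{D}$. Some run $r$ over $w$ has value $0$, since the runs over $w$ form a compact set on which the value is continuous. This run is in the same state at two times $i<j\le n$. Hence $r^{i,j}$ and $r^{j,i}$, which delete and double the loop, are runs over $w^{i,j}$ and $w^{j,i}$.

By~\eqref{eq:splice}, their values are $\mu^i\Delta$ and $-\mu^j\Delta$ for some $\Delta$, so one of them is nonnegative. But by~\eqref{eq:splice} again, $D(w^{i,j})=\lambda^i(t_j-t_i)$ and $D(w^{j,i})=\lambda^j(t_i-t_j)$. So $-\abs{D}$ is negative on both words, a contradiction.
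\end{proof}

Call $\lambda$ \emph{admissible} if $\frac12<\lambda<1$ and $\beta=1/\lambda$ is not a root of a monic integer polynomial. Every rational and every transcendental number in $(\frac12,1)$ is admissible.

\begin{lem}\label{lem:zero}
For admissible $\lambda$, there is an infinite word $w$ with $D(w)=0$. The suffix values of every such word are pairwise distinct.
\end{lem}

\begin{proof}
Put $s_0=0$. Given $s_i$, let $w_i=1$ if $s_i\ge0$ and $w_i=-1$ otherwise, and put $s_{i+1}=\beta(s_i-w_i)$. If $\abs{s_i}\le2$, then $\abs{s_i-w_i}\le1$ and so $\abs{s_{i+1}}\le2$. Hence $\sum_{i<j}\lambda^iw_i=-\lambda^js_j$ tends to $0$.

For any $w$ with $D(w)=0$ we have $t_j=-(w_0\beta^j+w_1\beta^{j-1}+\dots+w_{j-1}\beta)$. For $i<j$, the difference $t_j-t_i$ is thus an integer polynomial in $\beta$ with leading coefficient $\pm1$, so it is not zero.
\end{proof}

\begin{thm}\label{thm:sum-disc}
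For $\Val=\Sum$, no $\Sum$-automaton defines $-\abs{D}$. For $\Val=\Disc_\lambda$ with $\lambda$ admissible, no $\Disc$-automaton defines $-\abs{D}$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:exchange} for each $n$. For $\Sum$, take $w=a^nb^n$, which has $t_i=-i$ for $i\le n$. For $\Disc_\lambda$, take the word of Lemma~\ref{lem:zero}.
\end{proof}

\subsection{Limit-average}

A single loop does not affect the limit-average of a run, so we apply the same idea inside a loop that can be repeated forever.

\begin{thm}\label{thm:avg}
Let $\Val=\LimAvg$, and let $A$ be an automaton over $\{a,b\}$.
\begin{enumerate}
\item[(i)] $L_A$ differs from $-\abs{D}$ on some lasso word.
\item[(ii)] If $L_A$ is zero on all lasso words, then it is zero on some divergent word.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ have $n$ states and put $p=a^nb^n$. Suppose that $L_A=-\abs{D}$ on all lasso words, or that $L_A=0$ on all lasso words. In both cases $L_A\le0$ on lasso words, and $L_A(p^\omega)=0$.

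Every loop has weight at most $0$, since it can be reached and repeated forever. Cutting loops out of a finite path until none is left leaves fewer than $n$ transitions. So the weights of finite paths are bounded above, and $L_A\le0$ on all words.

Next, some loop $c$ labelled by a power of $p$ has weight $0$. Otherwise, the finitely many loops labelled by $p,\dots,p^n$ all have weight at most $-\varepsilon$, for some $\varepsilon>0$. By the pigeonhole principle, we can cut such a loop out of a path labelled by $p^N$ as long as $n$ copies of $p$ remain, hence at least $\lfloor N/n\rfloor$ times. The path therefore has weight at most $C-\varepsilon\lfloor N/n\rfloor$, where $C$ bounds the weights of all finite paths. This gives $L_A(p^\omega)\le-\varepsilon/(n\abs{p})$, a contradiction.

The loop $c$ repeats a state $q$ while reading its first $n$ letters. After rotating $c$, we can write $c=c_1c_2$, where $c_1$ and $c_2$ are loops at $q$ and $c_1$ reads only $a$'s. Their weights are at most $0$ and add up to $0$, so $c_1$ has weight $0$. Let $\rho$ be a finite run that ends in $q$. The runs
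\[
\rho\,c_1^{\omega}
\qquad\text{and}\qquad
\rho\,c_1^{1!}\,c^{2!}\,c_1^{3!}\,c^{4!}\cdots
\]
have bounded partial sums, so $L_A$ is zero on the words that they read.

The first word is a lasso word on which $-\abs{D}$ is $-1$. This proves~(i). In the second word, the fraction of a prefix taken up by its last complete block tends to $1$ along the ends of the blocks. Since $c$ reads equally many $a$'s and $b$'s, $d_t$ tends to $1$ along the ends of the $c_1$-blocks and to $0$ along the ends of the $c$-blocks. The word is divergent, which proves~(ii).
\end{proof}

Twelve entries of the table now follow at once.

\begin{cor}\label{cor:twelve}
Let $\Val$ be $\Sum$, $\LimAvg$, or $\Disc_\lambda$ with $\lambda$ admissible. No automaton defines $\min(D,D')$ or $1-\max(D,D')$. The language $\max(D,D')$ is defined by a nondeterministic automaton, but not by a deterministic one.
\end{cor}

\begin{proof}
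Both $\min(D,D')$ and $-\max(D,D')$ equal $-\abs{D}$ (for $\LimAvg$, on lasso words). By Theorems~\ref{thm:sum-disc} and~\ref{thm:avg}(i) they are not definable, and by shift neither is $1-\max(D,D')$. Choice defines $\max(D,D')$. If a deterministic $A$ did, then $L_{-A}$ would equal $-\abs{D}$ (for $\LimAvg$, on lasso words), against the same theorems.
\end{proof}

\subsection{Monotone operations}

\begin{thm}\label{thm:monotone}
Let $f\colon\rat^2\to\rat$ be nondecreasing in each argument, and let $A_1,A_2$ be $\Val$-automata. Then $f(L_1,L_2)$ is defined by a $\Val$-automaton with at most $n_1n_2M$ states, where
\[
M=1\ \text{ for }\Last,\qquad
M=k_1k_2\ \text{ for }\Maxf,\Sup,\qquad
M=2^{k_1+k_2}\ \text{ for }\LimSup,\LimInf.
\]
It is deterministic if $A_1$ and $A_2$ are. For $\LimSup$ there is also a nondeterministic automaton with at most $n_1n_2k_1k_2+1$ states.
\end{thm}

\begin{proof}
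Run $A_1$ and $A_2$ in parallel. Let $x,y$ be the two weight sequences, with values $X\in V_1$ and $Y\in V_2$. It suffices to compute from $x$ and $y$, deterministically and with $M$ memory states, a weight sequence $z$ of value $f(X,Y)$. Indeed, $f$ is monotone and $V_1,V_2$ are finite, so the best pair of runs then has value $f(L_1(w),L_2(w))$.

For $\Last$, let $z_t=f(x_t,y_t)$. For $\Maxf$ and $\Sup$, apply $f$ to the running maxima of $x$ and $y$.

For $\LimSup$, keep for each $v\in V_1$ a register $R(v)$, initially $\min V_2$. At step $t$, first replace $R(v)$ by $\max(R(v),y_t)$. Then:
\begin{itemize}
\item if $x_t\ge v$, let $z^v_t=f(v,R(v))$ and reset $R(v)$ to $\min V_2$;
\item otherwise, let $z^v_t=\bot$, where $\bot=f(\min V_1,\min V_2)$.
\end{itemize}
If $v>X$, then $z^v$ is eventually $\bot$. If $v\le X$, the resets cut time into finite intervals, and at the end of each one $R(v)$ is the maximum of $y$ on it. These maxima are eventually at most $Y$ and infinitely often equal to $Y$, so $\LimSup(z^v)=f(v,Y)$. Hence
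\[
\max_{v\in V_1}\LimSup(z^v)=f(X,Y),
\]
and we take $z_t=\max_v z^v_t$. When $R(v)$ is reset, so is $R(v')$ for every $v'<v$. The memory $R$ is therefore a nondecreasing map from $V_1$ to $V_2$, and there are $\binom{k_1+k_2-1}{k_1}\le2^{k_1+k_2}$ such maps. A nondeterministic automaton can instead take the maximum over $v$ by choice, and keep only $R(v)$.

For $\LimInf$, apply the deterministic procedure to $-x$, $-y$ and the monotone function $(s,s')\mapsto-f(-s,-s')$, and negate its output.
\end{proof}

\subsection{Cut-point languages}

For a real $\eta$, let $L^{\ge\eta}=\{w\mid L(w)\ge\eta\}$. We use two classical facts~\cite{Buc62}: the $\omega$-regular languages are closed under intersection, and every nonempty one contains a lasso word.

\begin{thm}
The language $D^{\ge1}$ for $\LimAvg$, and the language $D^{\ge0}$ for $\Disc_\lambda$ with $\lambda$ admissible, are not $\omega$-regular.
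\end{thm}

\begin{proof}
For $\LimAvg$, intersect $D^{\ge1}$ with the set of words that have infinitely many $b$'s. The result contains $aba^2ba^3b\cdots$ but no lasso word. For $\Disc_\lambda$, intersect $D^{\ge0}$ with its image under exchanging $a$ and $b$. The result is $\{w\mid D(w)=0\}$. By Lemma~\ref{lem:zero} it is nonempty, and it contains no lasso word, because a lasso word has two equal suffixes.
\end{proof}

For completeness, we add the positive counterpart, with essentially the proof of~\cite{CDH10}.

\begin{thm}
Let $L$ be defined by a $\Disc$-automaton or a deterministic $\LimAvg$-automaton. If there is $\varepsilon>0$ with $\abs{L(w)-\eta}>\varepsilon$ for all $w$, then $L^{\ge\eta}$ is $\omega$-regular.
\end{thm}

\begin{proof}
For $\Disc_\lambda$, totality implies that words with a common prefix of length $j$ have values within $O(\lambda^j)$ of each other. So membership in $L^{\ge\eta}$ depends only on a prefix of fixed length.

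For $\LimAvg$, the mean weight of a loop is the value of a word, so it is more than $\varepsilon$ away from $\eta$. Within a strongly connected component all these means lie on the same side of $\eta$: otherwise, joining large powers of two loops by fixed paths would give means arbitrarily close to $\eta$. Cutting out loops shows that every run that stays in the component from some point on has its value on that side too. Accepting the states of the components whose loops lie above $\eta$ gives a B\"uchi automaton for $L^{\ge\eta}$.
\end{proof}

\section{Closure Properties}

We now read off Theorem~\ref{thm:main}. The \emph{cost} of a construction is the number of states it produces. Every cost below is within the bound given in~\cite{CDH10}, subject to the comments on B\"uchi complementation and in Remark~\ref{rem:alphabet}.

As in~\cite{CDH10}, two $\Disc$-automata that are combined have the same discount factor. The positive results hold for every factor and preserve it. The negative results hold for every admissible factor, even if the resulting automaton may use another one.

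\subsection{Closure properties for finite words}

\begin{thm}
Table~\ref{tab:closure}(a) holds, with the following costs. For $\max$, the cost is $O(n_1+n_2)$ for nondeterministic automata and $O(n_1n_2)$ for deterministic ones. For $\min$ and sum, it is $O(n_1n_2k_1k_2)$ for $\Maxf$ and $O(n_1n_2)$ otherwise. For complement, it is $O(n)$ for deterministic automata and $O(2^n)$ for nondeterministic $\Last$-automata.
\end{thm}

\begin{proof}
Choice, product and Theorem~\ref{thm:monotone} give the positive entries for $\max$, $\min$ and sum. Negation and shift complement deterministic $\Last$- and $\Sum$-automata. A $\Last$-automaton is determinized by the subset construction, where the transition from a set $S$ on $\sigma$ gets the largest weight of a $\sigma$-transition from a state of $S$.

Corollary~\ref{cor:twelve} gives the negative entries for $\Sum$. For $\Maxf$, take the one-state automaton with weight $0$ on $a$ and $1$ on $b$. Its complement maps $a$ to $1$ and $ab$ to $0$. But by totality, the value in a $\Maxf$-automaton cannot decrease when a word is extended.
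\end{proof}

\subsection{Closure under $\max$ for infinite words}

\begin{thm}
All nondeterministic classes are closed under $\max$, with cost $O(n_1+n_2)$. So are the deterministic $\Sup$- and $\LimSup$-automata, with cost $O(n_1n_2)$, and the deterministic $\LimInf$-automata, with cost $O(n_1n_22^{k_1+k_2})$. The deterministic $\LimAvg$- and $\Disc$-automata are not.
\end{thm}

\begin{proof}
Use choice, product, Theorem~\ref{thm:monotone} and Corollary~\ref{cor:twelve}, in this order.
\end{proof}

\subsection{Closure under $\min$ for infinite words}

\begin{thm}
Whether deterministic or not, the $\Sup$-, $\LimSup$- and $\LimInf$-automata are closed under $\min$, and the $\LimAvg$- and $\Disc$-automata are not. The cost is $O(n_1n_2k_1k_2)$ for $\Sup$ and $O(n_1n_2)$ for $\LimInf$. For $\LimSup$ it is $O(n_1n_22^{k_1+k_2})$ in the deterministic case and $O(n_1n_2(k_1+k_2))$ in the nondeterministic case.
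\end{thm}

\begin{proof}
Product, Theorem~\ref{thm:monotone} and Corollary~\ref{cor:twelve} give everything but the last bound. For that bound, let $v_0=\min(V_1\cup V_2)$. Given $v\in V_1\cup V_2$, replace in both automata the weights that are at least $v$ by $v$, and the others by $v_0$. At most two weights remain, so Theorem~\ref{thm:monotone} gives an automaton with $O(n_1n_2)$ states whose value is $v$ where $\min(L_1,L_2)\ge v$, and $v_0$ elsewhere. Take the maximum over $v$ by choice.
\end{proof}

\subsection{Closure under complement for infinite words}

We quote the following theorem~\cite{Saf88,KV01}: from a nondeterministic B\"uchi automaton with $n$ states, one can construct one for the complement language with $b(n)=2^{O(n\log n)}$ states. Acceptance may be placed on transitions, since moving it to states at most doubles their number. The cost in~\cite{CDH10} comes from the same reduction as ours, with $b(n)$ written as $2^{n\log n}$.

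\begin{thm}
Complement preserves the class of deterministic $\Disc$-automata, at cost $O(n)$, and the class of nondeterministic $\LimSup$-automata, at cost $O(k\cdot b(n))$.
\end{thm}

\begin{proof}
For $\Disc$, use negation and shift. For $\LimSup$, let $v\in V$. Accepting the transitions of weight greater than $v$ gives a B\"uchi automaton for $\{w\mid L(w)>v\}$. Complement it, and make the result total with a rejecting sink. Give weight $1-v$ to its accepting transitions and $1-\max V$ to the others. The value of $w$ is now $1-v$ if $L(w)\le v$, and $1-\max V$ otherwise. Since $L(w)\in V$, choice over $v$ defines $1-L$.
\end{proof}

\begin{thm}\label{thm:comp-boolean}
Closure under complement fails for $\Sup$- and $\LimInf$-automata, deterministic or not, and for deterministic $\LimSup$-automata.
\end{thm}

\begin{proof}
Let $A$ be the one-state automaton with weight $0$ on $a$ and $1$ on $b$. A $\Sup$-automaton for the complement of its $\Sup$-language would meet the weight $1$ on some run over $a^\omega$. Continuing from there over $b^\omega$ gives value at least $1$ to a word that should have value $0$.

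The $\LimSup$-language $I$ of $A$ is the indicator of the words with infinitely many $b$'s. Replacing each weight $v$ by $1-v$ turns a deterministic $\LimSup$-automaton into a deterministic $\LimInf$-automaton for the complement. So $1-I$ is a deterministic $\LimInf$-language, and the remaining claims follow if no $\LimInf$-automaton defines $I$. Suppose that one with $n$ states does. Some run over $(a^nb)^\omega$ eventually meets only weights at least $1$, and after that point it has a loop inside a block $a^n$. Repeating this loop forever gives value at least $1$ to a word with finitely many $b$'s, a contradiction.
\end{proof}

\begin{thm}\label{thm:comp-avg}
Closure under complement fails for nondeterministic $\Disc$-automata, and for $\LimAvg$-automata, deterministic or not.
\end{thm}

\begin{proof}
Corollary~\ref{cor:twelve} covers the nondeterministic classes. If the deterministic $\LimAvg$-automata were closed under complement, then by shift one of them, $B$, would define $-D$. Let $e_t$ be the average of the first $t$ weights of its run over $w$, so that $\liminf e_t=-\liminf d_t$. Obtain $A$ from $B$ by replacing the weight $v$ of each transition on $\sigma\in\{+1,-1\}$ by $-v-\sigma$. Then
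\[
L_A(w)=-\limsup(e_t+d_t)\le-\liminf e_t-\limsup d_t=\liminf d_t-\limsup d_t ,
\]
with equality if $d_t$ converges. So $L_A$ is zero on lasso words and nonzero on divergent words, against Theorem~\ref{thm:avg}(ii).
\end{proof}

\subsection{Closure under sum for infinite words}

\begin{thm}
Whether deterministic or not, the $\Sup$-, $\LimSup$-, $\LimInf$- and $\Disc$-automata are closed under sum, and the $\LimAvg$-automata are not. The cost is $O(n_1n_2)$ for $\Disc$, $O(n_1n_2k_1k_2)$ for $\Sup$ and nondeterministic $\LimSup$, and $O(n_1n_22^{k_1+k_2})$ for $\LimInf$ and deterministic $\LimSup$.
\end{thm}

\begin{proof}
Product and Theorem~\ref{thm:monotone} give the positive results. For $\LimAvg$, equation~\eqref{eq:osc} shows that $D+D'$ is zero on lasso words and nonzero on divergent words. By Theorem~\ref{thm:avg}(ii), no automaton defines it.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end with two remarks on side claims of~\cite{CDH10}.

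\begin{rem}
The table is unchanged if $\LimAvg$ is defined with $\limsup$. The proofs of Theorem~\ref{thm:avg} and Corollary~\ref{cor:twelve} apply as written. In~\eqref{eq:osc} and in the proof of Theorem~\ref{thm:comp-avg}, exchange $\liminf$ with $\limsup$ and reverse the inequality.
\end{rem}

\begin{rem}\label{rem:alphabet}
For the maximum of deterministic $\LimInf$-automata, the cost stated in~\cite{CDH10} is $O((m_1+m_2)^{n_1+n_2})$. Over a fixed alphabet we have $k_i\le\abs{\Sigma}n_i$, so our cost is $2^{O(n_1+n_2)}$ and lies within that bound.

No construction meets that bound uniformly in the alphabet, by an argument in the style of~\cite{DJW97}. Let $\Sigma=\{1,\dots,k\}^2$, and let $A_1,A_2$ be the one-state automata whose weights are the two coordinates of the letter. The stated bound is $O(k^4)$, but a deterministic $\LimInf$-automaton for $\max(L_1,L_2)$ needs $2^{k-1}$ states.

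To see this, put $\Sigma_{i,j}=\{i,\dots,k\}\times\{j,\dots,k\}$ and $v=\max(i,j)$. We show by downward induction on $v$ that a nonempty set of states closed under $\Sigma_{i,j}$ has at least $2^{k-v}$ elements. The case $v=k$ is trivial. For $v<k$, take minimal nonempty subsets $S_1$ and $S_2$ closed under $\Sigma_{v+1,j}$ and $\Sigma_{i,v+1}$ respectively. Each is strongly connected by the transitions on its own letters. Words ending in these letters have value greater than $v$, so these transitions have weight greater than $v$. From a common state of $S_1$ and $S_2$ we could alternate a loop of $S_1$ containing the letter $(k,j)$ with a loop of $S_2$ containing $(i,k)$. This would be a run of value greater than $v$ over a word of value $v$. So $S_1$ and $S_2$ are disjoint, and each has at least $2^{k-v-1}$ elements.
\end{rem}

\end{document}
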